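\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\op}{\operatorname}
\newcommand{\mR}{\mathbb{R}}
\newcommand{\mC}{\mathbb{C}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\CH}{\widehat{\op{CH}}{}}
\newcommand{\adeg}{\widehat{\op{deg}}\,}
\newcommand{\hL}{\hat{L}}
\newcommand{\oL}{\overline{L}}
\newcommand{\Prim}{\op{Prim}}
\newcommand{\Av}{\op{Av}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\db}{\bar\partial}
\newcommand{\ddb}{i\partial\bar\partial}

\begin{document}
\title[Arithmetic standard conjectures for arbitrary metrics]{The arithmetic standard conjectures for arbitrary metrics:\\ Large Grassmannians}
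\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The arithmetic hard Lefschetz and Hodge index conjectures of Gillet and Soul\'e are expected to hold for every arithmetically ample hermitian line bundle. We prove both, for every such line bundle on the Grassmannian $\op{Gr}(k,n)$ over $\mZ$, in all codimensions $p$ with $p(d+1-p)\geq Cn^{4-1/14}$. Here $d=k(n-k)$ and $C$ is an absolute constant. If $k/n$ stays away from $0$ and $1$, this leaves open only the lowest $O(d^{27/28})$ codimensions. The proof realises the height pairing as an $\op{SU}(2)$-invariant operator on an exterior power and compares its eigenvalues by means of a rearrangement inequality on the two-dimensional sphere.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}
The Hodge index theorem entered arithmetic geometry through the work of Faltings \cite{Fa} and Hriljac \cite{Hr} on arithmetic surfaces. After developing arithmetic intersection theory in all dimensions, \cite{GS90}, Gillet and Soul\'e proposed in \cite{GS94} analogues of Grothendieck's standard conjectures. They predict that a suitably positive hermitian line bundle acts on the real arithmetic Chow groups with the hard Lefschetz property, and that the intersection pairing is definite on primitive classes. In the form stated by Moriwaki, \cite{Mo}, this should hold for {\it every arithmetically ample} hermitian line bundle.

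Moriwaki proved the index inequality in codimension one. In higher codimension little is known, even for varieties whose Chow groups are completely understood. K\"unnemann \cite{Ku} reduced the conjectures to Arakelov Chow groups and treated projective spaces. For varieties with a cell decomposition they hold after the metric has been multiplied by a sufficiently small constant, see \cite{KM}, an operation which makes all heights large. Kresch and Tamvakis \cite{KT} proved them for the Grassmannians $\op{Gr}(2,n)$ with the standard metric, using estimates for Racah polynomials. We know of no published result for general $\op{Gr}(k,n)$ which avoids rescaling.

In this paper we allow an arbitrary metric on the Pl\"ucker line bundle of $\op{Gr}(k,n)$, and ask only that its curvature and its height are positive. This includes all arithmetically ample metrics. Our main result (Theorem~\ref{main} and Corollary~\ref{cormain}) establishes both conjectures in every codimension $p\leq (d+1)/2$ such that
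$$p\,(d+1-p)\;\geq\; C\,n^{4-1/14},\qquad d=k(n-k),$$
where $C$ depends neither on $k$ and $n$ nor on the metric. For $\op{Gr}(k,2k)$ with $k$ large, say, this covers all codimensions from a constant times $d^{27/28}$ up to the middle one. We do not prove the conjectures in the remaining low codimensions, unless the height exceeds a bound given in Corollary~\ref{cormain}, and for small $n$ the range above is empty.

The conjectures in codimension $p$ follow from the positivity of two numbers $\tau_p$ and $\tau_{p-1}$, where $\tau_p$ is the least eigenvalue of a {\it height form} on primitive cohomology (Proposition~\ref{criterion}). The number $\tau_0$ is the normalised height of the Grassmannian, so the task is to show that $\tau_p\geq\tau_0$. We first prove that $\tau_p-\tau_0$ is smallest for the standard metric (Proposition~\ref{compare}). For that metric we use the arithmetic Schubert calculus of Maillot \cite{Ma} and Tamvakis \cite{Ta97}, \cite{Ta99}. When the cohomology of the Grassmannian is written as an exterior power, the arithmetic correction to the Chevalley formula becomes a quadratic expression in the action of $\mathfrak{gl}_n$, and the height form is its average over the Lefschetz $\op{SU}(2)$, see Proposition~\ref{heightop}.

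It then remains to compare eigenvalues of one explicit operator. To each cohomology class we attach a random subset of the sphere of area $k/n$, in such a way that the unit class gives nearly a spherical cap. Up to a controlled error, the operator measures an attractive energy of this subset (Propositions~\ref{lowspin} and~\ref{classical}). The rearrangement inequality of Baernstein and Taylor \cite{BT} says that caps are extremal for such energies, and this yields the required sign.

\medskip
\noindent
Conventions: We fix $0<k<n$ and set $N=n-1$ and $d=k(n-k)$. The harmonic numbers are $\cH_j=1+\frac12+\cdots+\frac1j$, with $\cH_0=0$. All constants implied by $O(\cdot)$ are absolute. We often omit the wedge sign between differential forms.

\section{The height form on primitive cohomology}
\subsection{Basics}
Let $X=\op{Gr}(k,n)$ be the Grassmannian over $\mZ$, with tautological sequence $0\to S\to\mathcal O^n\to Q\to0$. Write $H^p=H^{2p}(X(\mC),\mR)$ and $L=c_1(S^*)\in H^1$. For $0\leq 2p\leq d$ the space $\Prim^p=\ker L^{d+1-2p}\subset H^p$ carries the positive definite form
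$$\langle\alpha,\beta\rangle=(-1)^p\int\alpha\,\beta\,L^{d-2p}.$$
For all other $p$ we put $\Prim^p=0$.

Let $\CH^p$ be the arithmetic Chow group of $X$ with real coefficients, \cite{GS90}, \cite{GS94}. A class $x\in\CH^p$ has a closed curvature form $c(x)$. Since $X$ is cellular over $\mZ$, the map $x\mapsto[c(x)]\in H^p$ is onto, and its kernel consists of the classes $a(\eta)$. Here $\eta$ is a real $(p-1,p-1)$-form on which complex conjugation of $X(\mC)$ acts by $(-1)^{p-1}$, taken modulo $\op{im}\partial+\op{im}\db$. We have
\begin{equation}\label{rules}
c(a(\eta))=\tfrac{1}{2\pi}\ddb\eta,\qquad x\cdot a(\eta)=a(c(x)\eta),\qquad \adeg a(\eta)=\tfrac12\int\eta,
\end{equation}
the last formula in top degree.

By a {\it positive metric} $\oL$ we mean a smooth conjugation invariant hermitian metric on $\det S^*$ whose curvature form $\omega$ is K\"ahler. We write $\hL=\hat c_1(\oL)$ and call $\adeg\hL^{d+1}$ the {\it height}. Every arithmetically ample hermitian line bundle on $X$ is a tensor power of a positive metric of positive height. For $0\leq 2p\leq d+1$ the two conjectures read as follows.
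\begin{itemize}[leftmargin=4em]
\item[$(\op{HL}_p)$] The map $\hL^{d+1-2p}:\CH^p\to\CH^{d+1-p}$ is bijective.
\item[$(\op{HI}_p)$] If $0\neq x\in\CH^p$ and $\hL^{d+2-2p}x=0$, then $(-1)^p\adeg(x^2\hL^{d+1-2p})>0$.
\end{itemize}

Call $x$ {\it admissible} if $c(x)$ is harmonic for $\omega$. By the $\partial\db$-lemma every class in $H^p$ has an admissible lift, unique up to $a(\gamma)$ with $\gamma$ harmonic. Multiplication by $\hL$ preserves admissibility. Inside $a(\cdot)$ we identify cohomology classes with harmonic forms.

\begin{definition}
The {\it height form} on $\Prim^p$ is
$$h_p(\alpha,\beta)=(-1)^p\,\adeg(\hat\alpha\,\hat\beta\,\hL^{d+1-2p}),$$
where $\hat\alpha$ and $\hat\beta$ are admissible lifts. By \eqref{rules} it does not depend on the lifts. We set
$$\tau_p(\oL)=\min_{0\neq\alpha\in\Prim^p}\frac{h_p(\alpha,\alpha)}{(d+1-2p)\langle\alpha,\alpha\rangle},$$
and $\tau_p(\oL)=+\infty$ if $\Prim^p=0$.
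\end{definition}
In particular $\tau_0(\oL)$ is the height divided by $(d+1)\int L^d$.

\subsection{A lemma on exact forms}
Let $\omega$ be any K\"ahler form on $X(\mC)$, let $\Lambda$ be the adjoint of multiplication by $\omega$, and let $G$ be the Green operator of $\Delta=\partial\partial^*+\partial^*\partial$. Recall that $[\db,\Lambda]=i\partial^*$, that $[\partial^*,\Lambda]=0$, and that $G$ commutes with $\partial$, $\db$ and $\Lambda$.

\begin{lemma}\label{forms}
Let $2\leq 2p\leq d+1$, and let $\theta$ be an exact real $(p,p)$-form with $\theta\,\omega^{d+2-2p}=0$. Then $\eta=-G\Lambda\theta$ has the following properties.
\begin{enumerate}[1.)]
\item $\ddb\eta=\theta$, and $\db\eta$ is primitive.
\item If $\theta\neq0$, then $(-1)^p\int\eta\,\theta\,\omega^{d+1-2p}>0$.
\end{enumerate}
\end{lemma}
\begin{proof}
The assumption means that $\theta=\theta_0+\omega\theta_1$ with $\theta_0$, $\theta_1$ primitive. Hence $\Lambda\theta=(d+2-2p)\theta_1$ and $\Lambda^2\theta=0$. As $\theta$ is closed, $\db\Lambda\theta=i\partial^*\theta$ and $\ddb\Lambda\theta=-\Delta\theta$, which gives $\ddb\eta=\theta$. Moreover
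$$0=\db\Lambda^2\theta=\Lambda\db\Lambda\theta+i\partial^*\Lambda\theta=2\Lambda\db\Lambda\theta,$$
so $\Lambda\db\eta=0$. Finally $\theta_0\,\omega^{d+1-2p}=0$, and so the expression in 2.) is a positive multiple of $(-1)^{p-1}\int G\theta_1\cdot\theta_1\,\omega^{d+2-2p}$. By the pointwise Hodge--Riemann relations this is a positive multiple of $(G\theta_1,\theta_1)_{L^2}$. It vanishes only if $G\theta_1=0$, and then $\theta=\ddb\eta=0$.
\end{proof}

\subsection{A criterion}
The next statement is a version of the reductions in \cite{Ku}, \cite{KM}. We include a proof because we need it one codimension at a time.

\begin{proposition}\label{criterion}
Let $0\leq 2p\leq d+1$. If $\tau_p(\oL)>0$ and $\tau_{p-1}(\oL)>0$, then $(\op{HI}_p)$ and $(\op{HL}_p)$ hold.
\end{proposition}
\begin{proof}
Put $m=d+1-2p$. We start with $(\op{HI}_p)$, which is clear for $p=0$. Let $p\geq1$ and $\hL^{m+1}x=0$. Write $c(x)$ as a harmonic form plus an exact form $\theta$. Both summands are killed by $\omega^{m+1}$. Take $\eta$ as in Lemma~\ref{forms}, so that $x_0=x-a(2\pi\eta)$ is admissible. As $\eta$ is orthogonal to the harmonic forms, $a(\eta)$ pairs to zero with all admissible classes. Therefore
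\begin{equation}\label{split}
\adeg(x^2\hL^m)=\adeg(x_0^2\hL^m)+\pi\int\eta\,\theta\,\omega^m,
\end{equation}
and $z=x_0$ has the property
\begin{equation}\label{numprim}
\adeg(z\,y\,\hL^{m+1})=0\quad\text{for all admissible }y\in\CH^{p-1}.
\end{equation}
The class of $c(x_0)$ is $\alpha+L\beta$ with $\alpha\in\Prim^p$ and $\beta\in\Prim^{p-1}$. If $z$ is an admissible lift of $\alpha$, the number in \eqref{numprim} depends only on the cohomology class of $y$. Replacing $z$ by $z+a(\gamma)$ changes it by $\frac12\int\gamma\,c(y)\,\omega^{m+1}$. By the hard Lefschetz theorem for $H^{p-1}$, exactly one admissible lift $\hat\alpha$ of $\alpha$ satisfies \eqref{numprim}.

Write $x_1=x_0-\hat\alpha=\hL\hat\beta+a(\gamma)$ with $\hat\beta$ admissible and $\gamma$ harmonic. Then $\adeg(\hat\alpha x_1\hL^m)=0$. Since $x_1$ also satisfies \eqref{numprim}, we get
$$\adeg(x_1^2\hL^m)=\adeg(x_1a(\gamma)\hL^m)=\adeg(a(\gamma)\hat\beta\hL^{m+1})=-\adeg(\hat\beta^2\hL^{m+2}).$$
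Thus $(-1)^p\adeg(x_0^2\hL^m)=h_p(\alpha,\alpha)+h_{p-1}(\beta,\beta)$. By \eqref{split} and Lemma~\ref{forms}, the number $(-1)^p\adeg(x^2\hL^m)$ is positive unless $\theta$, $\alpha$ and $\beta$ all vanish. In that case $x=x_0$ is an admissible lift of $0$ satisfying \eqref{numprim}, so $x=0$. This proves $(\op{HI}_p)$, and with it the injectivity in $(\op{HL}_p)$.

For surjectivity we may assume $m\geq1$. As $L^m:H^p\to H^{d+1-p}$ is onto, it suffices to find each class $a(\omega^{m-1}\psi)$ in the image, where $\psi$ is a $(p,p)$-form. Classes $a(\omega^m\psi')$ are obviously in the image. For any $(p+1,p+1)$-form $\chi$ the Lefschetz decomposition gives
$$\omega^{m-1}\Lambda\chi\equiv(m-1)\,\omega^{m-2}\chi\quad\text{modulo multiples of }\omega^m,$$
where the right hand side is zero for $m=1$. Since $\Delta\psi=\partial\partial^*\psi-i\db\Lambda\partial\psi+i\Lambda\db\partial\psi$, it follows that $\omega^{m-1}\Delta\psi$ is a multiple of $\omega^m$ modulo $\op{im}\partial+\op{im}\db$. So we may assume that $\psi$ is harmonic, and then that $\psi\in\Prim^p$. Now for $\alpha\in\Prim^p$ we have $\hL^m\hat\alpha=a(L^{m-1}T\alpha+L^m\gamma)$ with $T\alpha\in\Prim^p$, and $h_p(\alpha,\beta)=\frac12\langle T\alpha,\beta\rangle$ for all $\beta\in\Prim^p$. As $h_p$ is definite, $T$ is bijective, and the claim follows.
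\end{proof}

\section{Changing the metric}
Let $\oL_0$ be the {\it standard metric}, induced by the standard hermitian form on $\mC^n$. Its curvature $\omega_0$ is $\op{U}(n)$-invariant. We compare it with other metrics by a method familiar from K\"ahler geometry, see \cite{Ch}, \cite{Ber}: a critical point of a functional which is convex along geodesics is a minimum.

\subsection{The second variation}
Fix $\alpha\in\Prim^p$ with $\langle\alpha,\alpha\rangle=1$ and put $m=d+1-2p$. Let $\alpha_0$ be its $\omega_0$-harmonic representative and $\hat\alpha_0$ a lift with this curvature. For a real function $\varphi$ and a real $(p-1,p-1)$-form $\eta$ write $\omega_\varphi=\omega_0+\ddb\varphi$ and $\alpha_\eta=\alpha_0+\ddb\eta$, and set
$$B(\varphi,\eta)=\int\eta\,(\alpha_0+\alpha_\eta)\,\omega_0^m+\sum_{j=0}^{m-1}\int\varphi\,\alpha_\eta^2\,\omega_0^j\,\omega_\varphi^{m-1-j}.$$
Since $\alpha_0\omega_0^m=0$, this depends on $\eta$ only through $\ddb\eta$. If $\varphi$ and $\eta$ are compatible with conjugation, then \eqref{rules} gives
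\begin{equation}\label{Barith}
\adeg\big((\hat\alpha_0+a(2\pi\eta))^2(\hL_0+a(2\pi\varphi))^m\big)-\adeg(\hat\alpha_0^2\hL_0^m)=\pi B(\varphi,\eta).
\end{equation}
For any K\"ahler potential $\varphi$ put $F_\alpha(\varphi)=(-1)^pB(\varphi,\eta)/m$, with $\eta$ chosen such that $\alpha_\eta$ is $\omega_\varphi$-harmonic.

\begin{lemma}\label{variation}
Let $\varphi_t$ be a smooth path of K\"ahler potentials with $\varphi_0=0$. Write $\omega=\omega_{\varphi_t}$ and $u=\dot\varphi_t$, and let $\alpha_t$ be the $\omega$-harmonic representative of $\alpha$. Then $\nu_t=(-1)^p\alpha_t^2\omega^{m-1}$ is a probability measure, and
$$\frac{d}{dt}F_\alpha(\varphi_t)=\int u\,\nu_t,\qquad \frac{d^2}{dt^2}F_\alpha(\varphi_t)\geq\int(\dot u-|\partial u|_\omega^2)\,\nu_t,$$
with equality if $p=0$.
\end{lemma}
\begin{proof}
The form $\alpha_t$ depends smoothly on $t$ and is pointwise primitive, so $\alpha_t\omega^m=0$ and $\nu_t\geq0$. Differentiating $\alpha_t\omega^{m+1}=0$ gives $\dot\alpha_t\omega^{m+1}=0$. By Lemma~\ref{forms} the form $\zeta=-G\Lambda\dot\alpha_t$ satisfies $\ddb\zeta=\dot\alpha_t$, and $\db\zeta$ is primitive. (For $p=0$ take $\zeta=0$.) We may therefore use $\eta_t=\int_0^t\zeta\,ds$ in the definition of $F_\alpha$. By Stokes' theorem
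$$\dot B=2\int\zeta\,\alpha_t\,\omega^m+m\int u\,\alpha_t^2\,\omega^{m-1}.$$
The first term vanishes, which proves the first formula. Differentiating both terms and integrating by parts we obtain
\begin{align*}
\ddot B={}&m\int\dot u\,\alpha_t^2\omega^{m-1}-2\int i\partial\zeta\,\db\zeta\,\omega^m
-2m\int(i\partial u\,\db\zeta+i\partial\zeta\,\db u)\,\alpha_t\omega^{m-1}\\
&-m(m-1)\int i\partial u\,\db u\,\alpha_t^2\omega^{m-2}.
\end{align*}
Let $\xi$ be the $(1,0)$-vector field with $\iota_\xi\omega=i\db u$, so that $\xi(u)=|\partial u|^2_\omega$. Contracting the identities $\alpha_t\omega^m=0$ and $\alpha_t^2\,\partial u\,\omega^{m-1}=0$ with $\xi$ gives
\begin{align*}
\iota_\xi\alpha_t\cdot\omega^m&=-im\,\alpha_t\,\db u\,\omega^{m-1},\\
-\iota_\xi(\alpha_t^2)\,\partial u\,\omega^{m-1}&=|\partial u|_\omega^2\,\alpha_t^2\omega^{m-1}-(m-1)\,i\partial u\,\db u\,\alpha_t^2\omega^{m-2}.
\end{align*}
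Put $b=i\db\zeta-\iota_\xi\alpha_t$, a form of type $(p-1,p)$. Expanding $ib\wedge\bar b\,\omega^m$ with these two identities we find
$$\ddot B=m\int(\dot u-|\partial u|_\omega^2)\,\alpha_t^2\omega^{m-1}+2\int ib\wedge\bar b\,\omega^m.$$
The first identity also shows $\iota_\xi\alpha_t\cdot\omega^{m+1}=0$. Hence $b$ is primitive, and $(-1)^p\,ib\wedge\bar b\,\omega^m\geq0$ by the pointwise Hodge--Riemann relations. For $p=0$ we have $b=0$.
\end{proof}

\subsection{Comparison with the standard metric}
\begin{proposition}\label{compare}
For every positive metric $\oL$ and every $p$ we have
$$\tau_p(\oL)-\tau_0(\oL)\;\geq\;\tau_p(\oL_0)-\tau_0(\oL_0).$$
\end{proposition}
\begin{proof}
Write $\hL=\hL_0+a(2\pi\varphi)$, and let $F$ be the functional $F_\alpha$ for $p=0$. By \eqref{Barith} it suffices to show that $F_\alpha(\varphi)\geq F(\varphi)$ for each normalised $\alpha\in\Prim^p$. By a theorem of Chen \cite{Ch}, for each $\varepsilon>0$ there is a smooth path of K\"ahler potentials $\varphi_t$, $0\leq t\leq1$, from $0$ to $\varphi$ with
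$$(\ddot\varphi_t-|\partial\dot\varphi_t|^2_{\omega_{\varphi_t}})\,\omega_{\varphi_t}^d=\varepsilon\,\omega_0^d.$$
By Lemma~\ref{variation} the function $f(t)=F_\alpha(\varphi_t)-F(\varphi_t)$ satisfies $f(0)=0$ and $f''\geq-\varepsilon$. Harmonic forms for $\omega_0$ are $\op{U}(n)$-invariant, so $\nu_0$ is the invariant probability measure, whatever $\alpha$ and $p$ are. Hence $f'(0)=0$ and $f(1)\geq-\varepsilon/2$. Now let $\varepsilon\to0$.
\end{proof}

\section{The height form as an operator on an exterior power}
From now on, until Section~\ref{secmain}, we use the standard metric.

\subsection{The arithmetic Chevalley formula}
Let $V=\mR[x]/(x^n)$. For $y\in\op{End}(V)$ let $\Gamma(y)$ be its action on $\bigwedge^kV$ as a derivation. Let $\op{Sym}\subset\mR[x_1,\ldots,x_k]$ be the ring of symmetric polynomials, and let $\delta:\mR[x_1,\ldots,x_k]\to\op{Sym}$ be the $\op{Sym}$-linear map which takes the alternating sum over $S_k$ and divides by $\prod_{i<j}(x_i-x_j)$. With the $x_i$ viewed as Chern roots of $S^*$, the assignment
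$$x^{a_1}\wedge\cdots\wedge x^{a_k}\longmapsto\delta(x_1^{a_1}\cdots x_k^{a_k})$$
identifies $\bigwedge^kV$ with $H^*$ and the monomial basis with the Schubert basis. The power sum $\mathsf p_j=\sum_ix_i^j$ acts as $\Gamma(x^j)$. For this classical description see \cite{LT}, and \cite{KV} for its quantum version.

The harmonic forms on $X(\mC)$ are exactly the invariant forms, so the admissible classes form a ring $A$. The arithmetic Chern classes of $S^*$ define a ring homomorphism $\op{Sym}\to A$. Let $\sigma:H^*\to A$ be the linear section which sends $x^{a_1}\wedge\cdots\wedge x^{a_k}$, with all $a_i\leq N$, to the image of $\delta(x_1^{a_1}\cdots x_k^{a_k})$.

We need one result of arithmetic Schubert calculus, namely the computation of the Bott--Chern forms of the tautological sequence, \cite{Ma}, \cite{Ta97}. In terms of arithmetic power sum classes it says
\begin{equation}\label{BC}
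\hat{\mathsf p}_{j+1}(S^*)+\hat{\mathsf p}_{j+1}(Q^*)=(j+1)\,\cH_j\,a(\mathsf p_j),\qquad j\geq0.
\end{equation}
The following is the Chevalley case of the arithmetic Pieri rule of \cite{Ta99}, in operator form. Let $r_j\in\op{End}(V)$ send $x^N$ to $x^{N-j}$ and the other monomials to zero.

\begin{lemma}\label{Chevalley}
For $\Psi\in H^*$ we have $\hL_0\,\sigma(\Psi)=\sigma(L\Psi)+a(U\Psi)$, where
$$U=\sum_{j=1}^N\cH_j\,\Gamma(x^j)\,\Gamma(r_j).$$
\end{lemma}
\begin{proof}
Products of two classes $a(\mathsf p_j)$ vanish. So by \eqref{BC} and Newton's identities the product of the polynomials $\sum_i(-1)^i\hat c_i(S^*)t^{k-i}$ and $\sum_i(-1)^i\hat c_i(Q^*)t^{n-k-i}$ equals $t^n-\sum_{j=1}^N\cH_ja(\mathsf p_j)t^{N-j}$. In $A\otimes_{\op{Sym}}\mR[x_1,\ldots,x_k]$ the element $x_1$ is a root of the first factor, whence
\begin{equation}\label{overflow}
x_1^n=\sum_{j=1}^N\cH_j\,a(\mathsf p_j)\,x_1^{N-j}.
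\end{equation}
Multiply a monomial with $N\geq a_1>\cdots>a_k$ by $x_1+\cdots+x_k$ and apply $1\otimes\delta$. The terms with all exponents at most $N$ give $\sigma(L\Psi)$. There is one further term if $a_1=N$, and by \eqref{overflow} it gives $a(U\Psi)$.
\end{proof}

\subsection{Averaging}
We make $V$ an irreducible $\mathfrak{sl}_2$-module by
$$\mathsf e\,x^a=x^{a+1},\qquad\mathsf f\,x^a=a(n-a)\,x^{a-1},\qquad\mathsf h\,x^a=(2a-N)\,x^a,$$
as in \cite{Pr}. Then $\Gamma(\mathsf e)=L$, and $\Gamma(\mathsf h)$ acts on $H^p$ by $2p-d$. So $\Prim^p$ is the space of lowest weight vectors of weight $2p-d$. Rescale the $x^a$ to an orthonormal basis $v_a$ such that $\mathsf f=\mathsf e^*$, that is $\mathsf e\,v_a=\sqrt{(a+1)(N-a)}\,v_{a+1}$. After complexification $\op{SU}(2)$ acts unitarily on $V$ and on $\bigwedge^kV$. We write $(\cdot,\cdot)$ for these hermitian products, and $\Av(Y)=\int_{\op{SU}(2)}gYg^{-1}dg$.

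Let $\phi_0,\ldots,\phi_N$ be the discrete Chebyshev polynomials, that is the orthonormal polynomials for the counting measure on $\{0,\ldots,N\}$ with positive leading coefficients. We regard functions on this set as diagonal operators on $V$.

\begin{definition}
Set $M_j=\Av(\Gamma(\phi_j)^2)$ and $W=\sum_{j=0}^N\cH_jM_j$. These operators are positive semidefinite and commute with $\op{SU}(2)$. Let $\lambda_p$ be the least eigenvalue of $W$ on $\Prim^p$.
\end{definition}

\begin{lemma}\label{averages}
The following holds.
\begin{enumerate}[1.)]
\item $\Av(U)=W$.
\item $\sum_j\phi_j(a)^2M_j=k/n$ for every $0\leq a\leq N$.
\item $M_1$ acts on $\Prim^p$ by the scalar $(d-2p)(d-2p+2)/(n^3-n)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $\op{End}(V)=\bigoplus_{j=0}^NE_j$ with $E_j$ irreducible of spin $j$, and the summands are orthogonal for the trace form. Write $y=\sum_jy_j$ accordingly. The polynomials in $\mathsf h$ of degree at most $j$ fill the zero weight space of $E_0\oplus\cdots\oplus E_j$, so $\phi_j\in E_j$. The bilinear map $(y,z)\mapsto\Av(\Gamma(y)\Gamma(z))$ is invariant. By Schur's lemma and $\op{tr}\phi_j^2=1$ we get
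\begin{equation}\label{Schur}
\Av(\Gamma(y)\Gamma(z))=\sum_j\op{tr}(y_jz_j)\,M_j.
\end{equation}
Now $x^j=\mathsf e^j$ is a highest weight vector of $E_j$ and $\op{tr}(x^jr_j)=1$, which gives 1.). For 2.) apply \eqref{Schur} to the projection $y=z=\sum_j\phi_j(a)\phi_j$ onto $v_a$, and use $\Gamma(y)^2=\Gamma(y)$ and $\Av(y)=1/n$. For 3.) note that $\phi_1^2=3\mathsf h^2/(n^3-n)$, and that $\mathsf h^2$ has average $s(s+2)/3$ on the irreducible module of highest weight $s$.
\end{proof}

\begin{proposition}\label{heightop}
If $\Prim^p\neq0$, then $\tau_p(\oL_0)=\lambda_p/2$.
\end{proposition}
\begin{proof}
Let $\alpha,\beta\in\Prim^p$ and $m=d+1-2p$. As $L^m\alpha=0$, Lemma~\ref{Chevalley} gives $\hL_0^m\sigma(\alpha)=a(\sum_{i=0}^{m-1}L^{m-1-i}UL^i\alpha)$. Hence
$$h_p(\beta,\alpha)=\tfrac12(-1)^p\op{tr}(U\Pi),\quad\text{where}\quad\Pi(\Psi)=\sum_{i=0}^{m-1}\Big(\int\Psi\,\beta\,L^{m-1-i}\Big)L^i\alpha.$$
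The operator $\Pi$ kills $L^i\Prim^q$ for $q\neq p$, and it sends $L^i\gamma$ to $(-1)^p\langle\beta,\gamma\rangle L^i\alpha$ for $\gamma\in\Prim^p$. So it commutes with $\op{SU}(2)$, and we may replace $U$ by $\Av(U)=W$. This gives $h_p(\beta,\alpha)=\frac m2\langle\beta,W\alpha\rangle$. As $h_p$ is symmetric, $W$ is self-adjoint for $\langle\cdot,\cdot\rangle$, and the claim follows.
\end{proof}

\begin{example}
For $\op{Gr}(2,4)$ the operators are determined by $M_0=k^2/n$ and Lemma~\ref{averages}. The tuple $(M_0,\ldots,M_3)$ acts by $(1,\frac25,\frac15,\frac25)$ on $\Prim^0$ and by $(1,0,1,0)$ on $\Prim^2$. Thus $\lambda_0=\frac{43}{30}$, corresponding to the height $\frac{43}{6}$, while $\lambda_2=\frac{45}{30}$.
\end{example}

\begin{remark}
The inequality $\lambda_p\geq0$ is visible from the definition of $W$. For arbitrary metrics we need the much sharper inequality $\lambda_p\geq\lambda_0$. In physical terms, $W$ is an interaction between $k$ fermions in the lowest Landau level on a sphere, \cite{Ha}, and the class $1\in H^0$ is the maximum density droplet of \cite{MYJ}. We are asking whether this droplet is a ground state.
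\end{remark}

\section{From the exterior power to subsets of the sphere}\label{secsphere}
Throughout this section $n$ exceeds a suitable absolute constant, and
$$J=n^{1/14},\qquad R=\lceil J^2\log n\rceil.$$
We fix a unit vector $\Psi\in\bigwedge^kV\otimes\mC$ and put $\mu(j)=(\Psi,M_j\Psi)\geq0$. Our aim is to estimate $(\Psi,W\Psi)=\sum_j\cH_j\mu(j)$.

\subsection{Sum rules}
Let $t_a=(2a-N)/n$ be the midpoints of the $n$ equal subintervals of $[-1,1]$. Let $P_j$ be the Legendre polynomials and $\ell_j=\sqrt{2j+1}\,P_j$. For $r\geq1$ put
$$w_r(j)=\sum_at_a^{2r}\phi_j(a)^2,\qquad \tilde w_r(j)=\frac12\int_{-1}^1t^{2r}\ell_j(t)^2dt,\qquad\kappa_r=4^{-r}\binom{2r}{r}\geq\frac1{2\sqrt r}.$$
By Lemma~\ref{averages} and the convexity of $t^{2r}$ we have
\begin{equation}\label{sumrule}
\sum_j\mu(j)=k,\qquad\sum_jw_r(j)\mu(j)=s_r:=\frac kn\sum_at_a^{2r}\leq\frac{k}{2r+1}.
\end{equation}

\begin{lemma}\label{moments}
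Let $r\geq1$ and $0\leq j\leq N$.
\begin{enumerate}[1.)]
\item $w_r(j)\leq\tilde w_r(j)$, and $|w_r(j)-(1-j^2/n^2)^r\,\tilde w_r(j)|\leq(2r^2/n)\,\tilde w_r(j)$.
\item $\tilde w_r(j)=O(\kappa_r)$, also for $j>N$. If $j\geq2r$, then $\tilde w_r(j)=\kappa_r(1+O(r/j^2))$.
\item If $5\leq r\leq n^{2/3}$ and $\sqrt r\leq j\leq n/\sqrt r$, then $\kappa_r=O(w_r(j))$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use the classical three-term recurrences, see e.g.\ \cite[Section 1.5]{Ga}. Multiplication by $t$ is given in both bases by a symmetric tridiagonal matrix with zero diagonal. The square of the $(i-1,i)$-entry is $b_i=i^2/(4i^2-1)$ for the $\ell_j$, and $b_i(1-i^2/n^2)$ for the $\phi_j$. So $\tilde w_r(j)$ is a sum over the closed walks of length $2r$ in $\mZ_{\geq0}$ starting at $j$, where each of the $r$ upward steps $i-1\to i$ has weight $b_i$. The same holds for $w_r(j)$ with the weights $b_i\max(0,1-i^2/n^2)$. The extra factors lie in $[0,1]$, and they differ from $1-j^2/n^2$ by at most $2r/n$ because $|i-j|\leq r$. This proves 1.).

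The first part of 2.) follows from Bernstein's inequality $\ell_j(t)^2=O((1-t^2)^{-1/2})$, \cite[Theorem 7.3.3]{Sz}. If $j\geq2r$ there are $\binom{2r}r$ walks, and $1\leq4b_i\leq(1-j^{-2})^{-1}$ along each of them. This gives the second part.

In general the reflection principle shows that there are $\binom{2r}r-\binom{2r}{r+j+1}$ walks, and $\binom{2r}{r+j+1}\leq e^{-(j+1)^2/2r}\binom{2r}r$. In the situation of 3.) we have $i\leq 2n/\sqrt r$ along each walk, so its weight in $w_r(j)$ is at least $4^{-r}(1-4/r)^r\geq4^{-r}5^{-5}$. The claim follows.
\end{proof}

Combining part 3.) for $r=\lfloor J^2\rfloor$ with \eqref{sumrule} shows that the intermediate spins carry little mass:
\begin{equation}\label{gap}
\sum_{J\leq j\leq n/J}\mu(j)=O(s_r/\kappa_r)=O(n/J).
\end{equation}

\subsection{Eliminating the large spins}
The spins $j>n/J$ cannot be neglected, but the sum rules express their contribution through the small ones. For all $j\geq0$ define
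\begin{equation}\label{gamma}
\gamma_j=\cH_N-\cH_j-\sum_{r=1}^R\frac{\tilde w_r(j)}{2r\kappa_r}.
\end{equation}
By Lemma~\ref{moments} we have $\gamma_j=O(\log(n+j))$.

\begin{proposition}\label{lowspin}
There is a number $c_{k,n}$, independent of $\Psi$, such that
$$(\Psi,W\Psi)=c_{k,n}-\sum_{j<J}\gamma_j\,\mu(j)+O\Big(\frac{n\log n}{J}\Big).$$
\end{proposition}
\begin{proof}
Let $r\leq R$. By Lemma~\ref{moments} the ratio $w_r(j)/\kappa_r$ is always $O(1)$. It equals $\tilde w_r(j)/\kappa_r+O(r^2/n)$ for $j<J$, and $(1-j^2/n^2)^r+O(r^2/n)$ for $j>n/J$. Insert this into \eqref{sumrule} and use \eqref{gap} and $R^2=O(n/J)$ to get
\begin{equation}\label{dual}
\sum_{j>n/J}\Big(1-\frac{j^2}{n^2}\Big)^r\mu(j)=\frac{s_r}{\kappa_r}-\sum_{j<J}\frac{\tilde w_r(j)}{\kappa_r}\mu(j)+O(n/J).
\end{equation}
For $j>n/J$ we have $(1-j^2/n^2)^R\leq1/n$, and therefore
$$\cH_N-\cH_j=-\log\frac jn+O(J/n)=\sum_{r=1}^R\frac1{2r}\Big(1-\frac{j^2}{n^2}\Big)^r+O(J/n).$$
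Now write $(\Psi,W\Psi)=k\cH_N-\sum_j(\cH_N-\cH_j)\mu(j)$. Estimate the terms with $J\leq j\leq n/J$ by \eqref{gap}, and those with $j>n/J$ by the last formula and \eqref{dual}. This gives the claim with $c_{k,n}=k\cH_N-\sum_{r\leq R}s_r/(2r\kappa_r)$.
\end{proof}

\subsection{A commuting approximation}
Give the unit sphere $\mathbb S\subset\mR^3$ its invariant probability measure. For a measurable set $\Omega\subset\mathbb S$ let $\mathbf 1_\Omega=\sum_j\Omega_j$ be the expansion into spherical harmonics, and put
$$\epsilon_j(\Omega)=\frac{\|\Omega_j\|_{L^2}^2}{2j+1}=\int_{\mathbb S}\Big(\int_\Omega\ell_j(z\cdot\xi)\,d\xi\Big)^2dz.$$
The two expressions agree by the Funk--Hecke formula. Let $\Omega^*$ be the cap of area $k/n$ around the south pole.

\begin{proposition}\label{classical}
There is a random set $\Omega\subset\mathbb S$ of area $k/n$, depending on $\Psi$, such that
$$\sum_{j<J}\big|\mu(j)-n\,\mathbb E\,\epsilon_j(\Omega)\big|=O(n/J).$$
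For $\Psi=v_0\wedge\cdots\wedge v_{k-1}$, which spans $H^0$, the estimate holds with $\Omega=\Omega^*$.
\end{proposition}
\begin{proof}
Put $\rho=n^{-1/3}\sqrt{\log n}$. Define hermitian operators $Z=(Z_1,Z_2,Z_3)$ on $V$ by $Z_1+iZ_2=2\mathsf e/n$ and $Z_3=\mathsf h/n$. Explicitly,
$$Z_3v_a=t_av_a,\qquad(Z_1+iZ_2)v_a=\sqrt{1-(t_a+1/n)^2}\;v_{a+1}.$$
For Haar distributed $g$ we have $gZ_3g^{-1}=z\cdot Z$ with $z$ uniform on $\mathbb S$.

We cut the weighted shift into cyclic pieces, a standard device in operator theory, cf.\ \cite{Be}. Divide $\{0,\ldots,N\}$ into intervals $I$ of lengths between $n^{2/3}$ and $3n^{2/3}$. Let $\bar I=\bigcup_{a\in I}[t_a-\frac1n,t_a+\frac1n]$, with midpoint $t_I$. On the span of the $v_a$, $a\in I$, let $Z_3'$ be the scalar $t_I$, and let $Z_1'+iZ_2'$ be $\sqrt{1-t_I^2}$ times the cyclic shift. The hermitian operators $Z'_1,Z'_2,Z'_3$ commute. They have an orthonormal eigenbasis $u_1,\ldots,u_n$ whose joint eigenvalues $\xi_1,\ldots,\xi_n$ lie on $\mathbb S$, with $|I|$ equally spaced points at height $t_I$. Cutting each zone of heights $\bar I$ along meridians, we divide $\mathbb S$ into cells $D_s\ni\xi_s$ of area $1/n$.

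If $I$ is the $i$th interval counted from the nearer end, then $t$ and $\sqrt{1-t^2}$ vary by $O(n^{-1/6}i^{-1/2})$ on $\bar I$. The same quantity bounds the diameters of the cells in this zone. There are $O(n^{1/3})$ intervals, and at the end of each we have changed at most two further matrix entries, by at most $1$. Summing squares gives
\begin{equation}\label{HS}
\sum_{i=1}^3\|Z_i-Z'_i\|_2^2=O(n\rho^2),\qquad\sum_s\op{diam}(D_s)^2=O(n\rho^2),
\end{equation}
where $\|\cdot\|_2$ is the Hilbert--Schmidt norm.

For a $k$-element set $T\subset\{1,\ldots,n\}$ put $u_T=\bigwedge_{s\in T}u_s$ and $\Omega_T=\bigcup_{s\in T}D_s$. Let $\Omega$ be $\Omega_T$ with probability $|(\Psi,u_T)|^2$. For hermitian $y,y'$ and a real Lipschitz function $f$, expansion in eigenbases shows
$$\|\Gamma(y)\|\leq\sqrt n\,\|y\|_2,\qquad\|f(y)-f(y')\|_2\leq\op{Lip}(f)\,\|y-y'\|_2.$$
Together with \eqref{HS} this implies that $\Gamma(f(z\cdot Z))$ differs in operator norm by $O(n\rho\op{Lip}f)$ from the operator which multiplies each $u_T$ by $n\int_{\Omega_T}f(z\cdot\xi)d\xi$. The bound is uniform in $z$.

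We apply this to $f=\ell_j/\sqrt n$ for $j<J$, noting that $\op{Lip}(\ell_j)=O(J^{5/2})$ on $[-1,1]$. The products $\ell_i\ell_j$ with $i,j<J$ have degree and supremum $O(J)$, hence total variation $O(J^2)$. So the Gram matrix of the functions $a\mapsto\ell_j(t_a)/\sqrt n$ differs from the identity by $O(J^3/n)$ in operator norm. The Gram--Schmidt process turns these functions into the $\phi_j$, and therefore $\|\phi_j-\ell_j(Z_3)/\sqrt n\|_2=O(J^3/n)$.

It follows that $g\Gamma(\phi_j)g^{-1}$ is within $O(\sqrt n\rho J^{5/2})$ of the operator which multiplies $u_T$ by $\sqrt n\int_{\Omega_T}\ell_j(z\cdot\xi)d\xi$. Both operators have norm at most $\sqrt n$. Apply them to $\Psi$, take squared norms and integrate over $g$ to obtain
$$\mu(j)=n\,\mathbb E\,\epsilon_j(\Omega)+O(n\rho J^{5/2}).$$
The first claim follows, since $n\rho J^{7/2}=n^{11/12}\sqrt{\log n}=O(n/J)$.

If $\Psi=v_0\wedge\cdots\wedge v_{k-1}$, then $\Omega$ agrees with $\Omega^*$ outside one zone, which has area $O(n^{-1/3})$. As $|\ell_j|=O(J^{1/2})$, replacing $\Omega$ by $\Omega^*$ changes $\epsilon_j$ by $O(\rho J^{1/2})$. This is within the error.
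\end{proof}

\section{Rearrangement and the main theorem}
\subsection{The kernel}
We keep the notation of Section~\ref{secsphere}. For $\xi,\xi'\in\mathbb S$ put $y=|\xi-\xi'|/2$, so that $\xi\cdot\xi'=1-2y^2$. For fixed $\xi$ and uniform $\xi'$ the variable $y$ has density $2y$ on $[0,1]$. By the Funk--Hecke formula, every $g\in L^1[0,1]$ satisfies
\begin{equation}\label{FH}
\iint_{\Omega\times\Omega}\frac{g(y)}{2y}=\sum_{j\geq0}g^\vee(j)\,\epsilon_j(\Omega),\qquad g^\vee(j)=(2j+1)\int_0^1g(y)P_j(1-2y^2)\,dy.
\end{equation}
In particular $\iint_{\Omega\times\Omega}\xi\cdot\xi'=\epsilon_1(\Omega)$.

\begin{lemma}\label{kernel}
The numbers \eqref{gamma} are $\gamma_j=g^\vee(j)$ for the function
$$g(y)=\cH_N+\log\frac{4y}{1+y}-\sum_{r=1}^R\frac{(1-y^2)^r}{2r}.$$
\end{lemma}
\begin{proof}
For $0<s\leq1$ put $q=s^2+4(1-s)y^2$. The generating function of the Legendre polynomials reads $q^{-1/2}=\sum_j(1-s)^jP_j(1-2y^2)$, so that $(2yq^{-1/2})^\vee(j)=(1-s)^j$. Since $q\geq y^2$ we can let $s\to0$, and get $1^\vee(j)=1$. Next,
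$$\int_0^1\big(1-2yq^{-1/2}\big)\frac{ds}{s}=\Big[\log\big(2y-ys+\sqrt q\big)\Big]_{s=0}^{s=1}=-\log\frac{4y}{1+y}.$$
The factor $1-2yq^{-1/2}$ is $O(\min(1,s/y))$, so Fubini's theorem applies. It gives $(\log\frac{4y}{1+y})^\vee(j)=-\int_0^1(1-(1-s)^j)\,ds/s=-\cH_j$.

Finally we use the product formula $P_j(t)^2=\frac2\pi\int_0^{\pi/2}P_j(1-2y^2)\,d\psi$, in which $y=\sqrt{1-t^2}\sin\psi$. If $t\in[-1,1]$ and $\psi$ are uniform, then $(t,y,\sqrt{1-t^2}\cos\psi)$ is a uniform point on a quarter of the sphere. Hence $y$ is uniform on $[0,1]$, and the conditional mean of $t^{2r}$ given $y$ is $\kappa_r(1-y^2)^r$. This shows $\tilde w_r(j)=\kappa_r\,((1-y^2)^r)^\vee(j)$ and finishes the proof.
\end{proof}

We now use the rearrangement inequality of Baernstein and Taylor \cite{BT}: if $K$ is a bounded non-decreasing function on $[-1,1]$, then among the sets $\Omega\subset\mathbb S$ of given area the integral $\iint_{\Omega\times\Omega}K(\xi\cdot\xi')$ is largest for a cap.

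\begin{proposition}\label{Riesz}
Every set $\Omega\subset\mathbb S$ of area $k/n$ satisfies
$$\sum_{j<J}\gamma_j\big(\epsilon_j(\Omega^*)-\epsilon_j(\Omega)\big)\;\geq\;\frac{\log n}{16}\big(\epsilon_1(\Omega^*)-\epsilon_1(\Omega)\big)-O\Big(\frac{\log n}{J}\Big).$$
\end{proposition}
\begin{proof}
Since $\sum_j(2j+1)\epsilon_j\leq1$ and $\gamma_j=O(\log(n+j))$, extending the sum to all $j$ changes it by $O(\log n/J)$. By \eqref{FH} and Lemma~\ref{kernel} it then becomes the difference of the integrals of $g(y)/2y$ over $\Omega^*\times\Omega^*$ and $\Omega\times\Omega$. We have
$$g(y)\geq\log n+2\log y,\qquad yg'(y)=\frac1{1+y}+y^2\sum_{r=1}^R(1-y^2)^{r-1}\leq2.$$
For $y\geq1/J$ and $\log n\geq6$ this gives $g-yg'\geq\frac12\log n$. In terms of $t=1-2y^2$ we get in this range
$$\frac{d}{dt}\,\frac{g(y)}{2y}=\frac{g-yg'}{8y^3}\geq\frac{\log n}{16}.$$
Define $K(t)=g(y)/2y-t\log n/16$ for $y\geq1/J$, and extend it continuously by a constant to $y\leq1/J$. Then $K$ is bounded and non-decreasing. Since $g(y)=O(\log(n/y))$, the modification for $y\leq1/J$ changes the double integrals by $O(\log n/J)$. The claim now follows from the rearrangement inequality for $K$.
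\end{proof}

\subsection{The main theorem}\label{secmain}
\begin{theorem}\label{main}
There is an absolute constant $C$ such that for all $0<k<n$, all positive metrics $\oL$ on $\op{Gr}(k,n)$ and all $p$ we have
$$\tau_p(\oL)\;\geq\;\tau_0(\oL)+\frac{\log n}{8n^3}\Big(p\,(d+1-p)-Cn^{4-1/14}\Big).$$
\end{theorem}
\begin{proof}
We may assume $\Prim^p\neq0$. By Propositions~\ref{compare} and~\ref{heightop} we have
$$\tau_p(\oL)-\tau_0(\oL)\geq\tfrac12(\lambda_p-\lambda_0).$$
The right hand side does not depend on the metric, so by enlarging $C$ we may assume that $n$ is large. Let $\Psi\in\Prim^p\otimes\mC$ be a unit eigenvector of $W$ for $\lambda_p$, with weights $\mu(j)$ and random set $\Omega$. Let $\mu^*(j)$ be the weights of a unit vector in $H^0$. Put $e=n\log n/J$. Using in turn Propositions~\ref{lowspin}, \ref{classical}, \ref{Riesz} and again \ref{classical}, we obtain
\begin{align*}
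\lambda_p-\lambda_0&=\sum_{j<J}\gamma_j\big(\mu^*(j)-\mu(j)\big)+O(e)\\
&=n\,\mathbb E\sum_{j<J}\gamma_j\big(\epsilon_j(\Omega^*)-\epsilon_j(\Omega)\big)+O(e)\\
&\geq\frac{n\log n}{16}\,\mathbb E\big(\epsilon_1(\Omega^*)-\epsilon_1(\Omega)\big)-O(e)\\
&\geq\frac{\log n}{16}\big(\mu^*(1)-\mu(1)\big)-O(e).
\end{align*}
By Lemma~\ref{averages} we have $\mu^*(1)-\mu(1)=4p(d+1-p)/(n^3-n)$. As $e=n^{13/14}\log n$, the theorem follows.
\end{proof}

\begin{corollary}\label{cormain}
There is an absolute constant $C$ with the following properties. Let $\oL$ be a positive metric on $\op{Gr}(k,n)$ and let $0\leq 2p\leq d+1$.
\begin{enumerate}[1.)]
\item If $\oL$ has positive height, in particular if it is arithmetically ample, then $(\op{HL}_p)$ and $(\op{HI}_p)$ hold whenever $p(d+1-p)\geq Cn^{4-1/14}$.
\item If $\tau_0(\oL)\geq Cn^{13/14}\log n$, then $(\op{HL}_p)$ and $(\op{HI}_p)$ hold for all $p$.
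\end{enumerate}
\end{corollary}
\begin{proof}
Increase the constant of Theorem~\ref{main} by one. For $p\geq1$, replacing $p$ by $p-1$ lowers $p(d+1-p)$ by at most $d\leq n^2$. In both cases the theorem therefore gives $\tau_p(\oL)>0$ and $\tau_{p-1}(\oL)>0$, and Proposition~\ref{criterion} applies.
\end{proof}

\begin{example}
Let $\varepsilon\leq k/n\leq1-\varepsilon$. Then $d+1-p\geq d/2\geq\varepsilon n^2/4$. So both conjectures hold for all arithmetically ample line bundles in all codimensions $p$ with $C_\varepsilon d^{27/28}\leq p\leq(d+1)/2$, where $C_\varepsilon$ depends only on $\varepsilon$.
\end{example}

\begin{remark}
We expect that $\lambda_p\geq\lambda_0$ holds for all $k$, $n$ and $p$. By Propositions~\ref{criterion}, \ref{compare} and~\ref{heightop} this would give the full conjectures for all Grassmannians over $\mZ$. We have not proved it. The exponent $1/14$ has not been optimised, but any approximation with an additive error like ours is too coarse for bounded $p$, where the gain in Theorem~\ref{main} is only $O(\log n/n)$.
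\end{remark}

\end{document}
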